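# Exact multiplicity of positive solutions to an indefinite Minkowski-curvature equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study the positive solutions to
$$\operatorname{div}\Bigl(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Bigr)+\lambda a(x)g(u)=0$$
for large $\lambda$, in any dimension $N$, where $a$ changes sign and has negative mean. If $g$ is strictly log-concave, the periodic problem and the Neumann problem in a convex domain have exactly one "large" solution. It is the global minimizer of the action, it is stable, and it lies above all other solutions. Log-concavity cannot be dropped. If moreover $g(u)\sim u^p$ at zero and $(N-1)p<N+1$, we classify all positive periodic solutions. Each is described by a Lipschitz profile and a boundary blow-up solution of a semilinear equation, and for generic weights this correspondence is one-to-one. In particular, there are exactly two solutions when the mean of $a$ is slightly negative, and exactly $3^m-1$ when $a$ is a positive constant on each of $m$ balls and strongly negative elsewhere. The main tool is a Lorentzian inequality of Díaz–Saá type.

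## 1. Introduction

This paper deals with the number of positive solutions to the equation
$$\mathcal Mu+\lambda a(x)g(u)=0,\qquad \mathcal Mu:=\operatorname{div}\Bigl(\frac{\nabla u}{\sqrt{1-|\nabla u|^2}}\Bigr),\tag{$\mathscr E_\lambda$}$$
on a flat torus, or in a bounded convex domain with Neumann conditions. Here $\mathcal M$ is the mean curvature operator for spacelike graphs in Lorentz–Minkowski space. The weight $a$ has negative mean and is positive on $m$ regions $P_1,\dots,P_m$, called humps. The model nonlinearities are
$$g(u)=u^p\qquad\text{and}\qquad g(u)=\frac{u^p}{1+u^{p-q}},\qquad 0\le q\le1<p.\tag{1.1}$$

For $N=1$, Boscaggin and Feltrin [7] found at least two positive periodic solutions for large $\lambda$. The "small" one tends to zero, and the "large" one converges along subsequences to a function with slopes $0,\pm1$. They left the variational nature of the large solution as an open problem [7, Remark 5.2]. The radial Neumann problem was treated in [8]. Recently, using the regularity theorem of Maniscalco [18], Ziegele [21] obtained a global minimizer and a mountain pass solution in convex domains. He also showed that the minimizers subconverge to maximizers of $\int aG(u)$ among 1-Lipschitz functions, where $G$ is the primitive of $g$. For the Dirichlet problem see [6].

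These results bound the number of solutions from below. They do not say whether the large solution is unique, whether its limit depends on the subsequence, or whether two is the true number. To our knowledge, exact counts for $(\mathscr E_\lambda)$ with an indefinite weight are available only for $N=1$ and step weights [20]; see [10, 15] for other operators. Our first result settles the questions about the large solution. The assumptions on $a$ are listed in Section 1.1.

**Theorem 1.1.** *Let $g$ be as in (1.1) and let $a$ satisfy $(a_\#)$ and $(a_*)$. For each small $\rho>0$ and all large $\lambda$, equation $(\mathscr E_\lambda)$ has exactly one positive solution $u_\lambda$ whose maximum on every hump is at least $\rho$. It is the only global minimizer of the action, it is linearly stable, and it lies above every other solution. The whole family $u_\lambda$ converges uniformly as $\lambda\to+\infty$.*

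This holds for all $N$ and $p$. What it requires of $g$ is strict log-concavity, and this is essentially sharp (Theorems 3.1 and 3.2). For the Laplacian, uniqueness in indefinite problems comes from concavity of $g$, through the test functions of Brown and Hess [12] and of Díaz and Saá [14]; see [2, 4] for problems with dead cores. We adapt these test functions to $\mathcal M$. They produce a gain proportional to $W=(1-|\nabla u|^2)^{-1/2}$ and a loss which stays bounded. The gain prevails because large solutions become lightlike as $\lambda\to+\infty$.

The second part of the paper counts all positive periodic solutions. They live on two scales. On scale one they converge to a 1-Lipschitz profile $U$, which is determined by the set of humps on which it is positive. In the interior $D$ of $\{U=0\}$, the functions $\lambda^{1/(p-1)}u$ converge to a positive solution of
$$-\Delta V=a(x)V^p\ \text{ in }D,\qquad V\to+\infty\ \text{ at }\partial D.\tag{1.2}$$
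We call $(U,V)$ a limit pair.

**Theorem 1.2.** *Consider the periodic problem, with $g$ as in (1.1), $(N-1)p<N+1$, and $a$ satisfying $(a_\#)$ and $(a_*)$.*

1. *For generic $a$, there are finitely many limit pairs, and for all large $\lambda$ the positive solutions are in one-to-one correspondence with them.*
2. *Replace $a$ by $a^+-\mu a^-$. If $\mu$ is slightly larger than $\int a^+/\int a^-$, there are exactly two positive solutions for all large $\lambda$.*
3. *If the humps are balls, $a^+$ is constant on each of them and $\mu$ is large, there are exactly $3^m-1$ positive solutions for all large $\lambda$.*

For $N=1$, the setting of [7], every $p>1$ is allowed. The number $3^m-1$ is known as a lower bound for semilinear super-sublinear ODEs [9]. The restriction on $p$ is the Brezis–Turner condition [11], which also appears for indefinite problems in [1]. We use it only for a priori bounds. We do not obtain the count for larger $p$ or for the Neumann problem, and we do not treat weights vanishing on sets of positive measure.

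Section 2 classifies the profiles. Section 3 treats the large solution. Section 4 contains the two-scale analysis and Section 5 the count. A gradient estimate is proved in Appendix A.

### 1.1. Assumptions and notation

The set $\Omega$ is a torus $\mathbb T=\mathbb R^N/\Lambda$ or a bounded convex domain, and $|x-y|$ is its distance. Integrals are over $\Omega$ unless otherwise stated. A *solution* to $-\mathcal Mu=h$ is a Lipschitz function with $\|\nabla u\|_\infty<1$ such that $\int W\nabla u\cdot\nabla\phi=\int h\phi$ for all $\phi\in H^1(\Omega)$. The equation is uniformly elliptic along each solution. Thus solutions with $h\in L^\infty$ lie in $W^{2,r}_{\rm loc}$ for all $r<\infty$, and the usual maximum principles apply. In particular, nontrivial nonnegative solutions to $(\mathscr E_\lambda)$ are positive.

On the weight we assume:

- $(a_\#)$ $a\in L^\infty(\Omega)$ and $\int a<0$.
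- $(a_*)$ There are connected open sets $P_1,\dots,P_m\subset\Omega$, $m\geq1$, with disjoint closures, such that $a>0$ in $P=\bigcup P_i$, $a<0$ in $\Omega\setminus\overline P$, and $1/a$ is locally bounded in both sets. Moreover, for some $r_0>0$, each point of $\overline{P_i}$ is within distance $r_0$ of a point $z\in P_i$ with $B(z,r_0)\cap\Omega\subset P_i$.

The last condition holds if $\partial P_i$ is of class $\mathcal C^2$. It implies that $\partial P$ is a null set, and it persists when $r_0$ is decreased. On $g$ we consider:

- $(g_*)$ $g\in\mathcal C^1([0,\infty))\cap\mathcal C^2((0,\infty))$, $g(0)=0$, $g'>0$ on $(0,\infty)$, and $k:=g'/g$ tends to $0$ at infinity.
- $(g_c)$ $k'<0$ on $(0,\infty)$.
- $(g_0)$ $g'(s)/s^{p-1}\to p$ as $s\to0^+$, for some $p>1$.

Conditions $(a_\#)$, $(a_*)$ and $(g_*)$ are always in force. The functions (1.1) satisfy all three conditions on $g$: for the second one, $sk(s)=q+(p-q)/(1+s^{p-q})$. We put $g=0$ on $(-\infty,0)$ and $G(s)=\int_0^sg$.

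## 2. Variational setting and limit profiles

Let $\mathcal K$ be the set of 1-Lipschitz functions on $\Omega$ and $\mathcal K^+$ the set of nonnegative ones. Put
$$\Psi(v)=\int\bigl(1-\sqrt{1-|\nabla v|^2}\bigr),\qquad F(v)=\int aG(v),\qquad J_\lambda=\Psi-\lambda F.$$
We use the following known fact: *for $h\in L^\infty$, a function $u\in\mathcal K$ is a solution to $-\mathcal Mu=h$ if and only if*
$$\Psi(v)-\Psi(u)\ge\int h(v-u)\qquad\text{for all }v\in\mathcal K.\tag{2.1}$$
Necessity follows from convexity. In convex domains, sufficiency follows from [18, Theorem 1.1]. On the torus it follows from [3, Theorem 4.1 and Corollary 4.2], by which a minimizer in a ball is a $\mathcal C^1$ solution with $|\nabla u|<1$ outside the light segments joining boundary points. Indeed, by convexity the lift of $u$ minimizes in every ball, and a bounded function has no long light segments.

Functions in $\mathcal K$ have uniformly bounded oscillation. Since $k\to0$, the ratios $g(v)/g(\max v)$ and $G(v)/G(\max v)$ tend uniformly to $1$ as $\max v\to\infty$. By $(a_\#)$ there are $R,c,C>0$ such that, for $v\in\mathcal K^+$,
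$$\int ag(v)<0\ \text{ if }\max v\ge R,\qquad F(v)\le C-c\max v.\tag{2.2}$$
Hence positive solutions are smaller than $R$. Also $J_\lambda$ has a minimizer on $\mathcal K^+$. It minimizes on $\mathcal K$, because $J_\lambda(v^+)\le J_\lambda(v)$, so it is a solution by (2.1).

We call $U\in\mathcal K^+$ a *profile* if
$$\int ag(U)(v-U)\le0\qquad\text{for all }v\in\mathcal K.\tag{2.3}$$
Then $\int ag(U)=0$, so $U<R$. Since $0\le\Psi\le|\Omega|$, (2.1) shows that every sequence of nonnegative solutions with $\lambda_n\to\infty$ has a subsequence converging uniformly to a profile.

**Lemma 2.1.** *Let $U$ be a profile.*

1. *On each $\overline{P_i}$, either $U\equiv0$ or $U>0$.*

*Let $I$, the* pattern *of $U$, be the set of indices for which $U>0$ on $\overline{P_i}$. Put $P_I=\bigcup_{i\in I}P_i$ and $P'=P\setminus P_I$.*

2. *$U(x)=\max_{y\in\overline{P_I}}\,(U(y)-|x-y|)^+$, and $U\equiv0$ if $I=\emptyset$.*
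3. *$|\nabla U|=1$ a.e. in $\{U>0\}$. If $u_n\in\mathcal K$ converges uniformly to $U$, then $W_n\to\infty$ in measure on $\{U>0\}$.*

*Proof.* 1. Let $z\in P_i$ with $U(z)>0$, and let $\ell=\operatorname{dist}(z,\Omega\setminus P_i)$. Choose $r_1<\ell$ such that $B(z,r_1)\subset\Omega$ and $ag(U)\geq c>0$ in this ball. For small $t>0$ put $e=(\ell+t-|x-z|-U)^+$, so that $U+e\in\mathcal K$.

Use polar coordinates at $z$; on the torus, work in the Voronoi cell of $z$. Since $U\in\mathcal K^+$, the function $e$ is nonincreasing along each ray and vanishes beyond $\ell+t$. On a given ray, the segment $r<r_1$ contributes at least $c\,e(r_1)r_1^N/N$ to $\int ag(U)e\,r^{N-1}dr$. The segment $r_1<r<\ell$ gives a nonnegative contribution. For $r>\ell$ we have $U<t$ wherever $e>0$, so the loss is at most $Ctg(t)e(r_1)$. For small $t$, (2.3) gives
$$0\ge\int ag(U)e\ge\frac12\int_{B(z,r_1)}ag(U)e.$$
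Thus $e(z)=0$, that is, $U(z)>\operatorname{dist}(z,\Omega\setminus P_i)$. It follows that $\{U>0\}\cap P_i$ is open and closed in $P_i$. The ball condition then gives $U>0$ on $\overline{P_i}$.

2. The right-hand side $v$ belongs to $\mathcal K^+$, satisfies $v\le U$, and equals $U$ on $P$. By (2.3), $\int a^-g(U)(U-v)\le0$, so $v=U$.

3. Outside $\overline P$ the first claim follows from 2. For $i\in I$, the function $\inf_{y\in\Omega\setminus P_i}(U(y)+|x-y|)$ is at least $U$ and equals $U$ outside $P_i$. By (2.3) it equals $U$ everywhere, so $|\nabla U|=1$ a.e. in $P_i$. Finally, by weak convergence,
$$\int_{\{U>0\}}|\nabla u_n-\nabla U|^2\le2\int_{\{U>0\}}(1-\nabla u_n\cdot\nabla U)\to0.\qquad∎$$

Log-concavity makes the limit problem convex in the variable $G(u)$.

**Lemma 2.2.** *Assume $(g_c)$. A profile with pattern $I$ is the only maximizer of $F$ among the functions in $\mathcal K^+$ vanishing on $P'$. In particular, each pattern has at most one profile. The full pattern $\{1,\dots,m\}$ has one, $U_*$, which is the only maximizer of $F$ on $\mathcal K^+$.*

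*Proof.* Let $U$ be the profile and let $v\in\mathcal K^+$ vanish on $P'$. Define $u_s$ by $G(u_s)=(1-s)G(U)+sG(v)$. The function $g\circ G^{-1}$ has derivative $k\circ G^{-1}$, so it is strictly concave. Where $u_s>0$,
$$|\nabla u_s|\le\frac{(1-s)g(U)+sg(v)}{g(u_s)}\le1,$$
and the last inequality is strict where $U\ne v$, for $0<s<1$. Thus $u_s\in\mathcal K^+$.

As $s\to0$, the quotient $g(U)(u_s-U)/s$ tends uniformly to $G(v)-G(U)$ on $P_I$. It vanishes on $P'$. Everywhere it is at most $G(v)-G(U)$, by convexity of $G$; we use this where $a<0$. Inserting $u_s$ in (2.3) gives $F(v)\le F(U)$.

If equality holds and $v\neq U$, then $u_{1/2}$ is also a maximizer. There is a ball outside $P'$ on which $a$ has one sign, $u_{1/2}>0$ and $\sup|\nabla u_{1/2}|<1$. A small perturbation in this ball increases $F$, a contradiction.

Finally, by (2.2), $F$ has a maximizer on $\mathcal K^+$. It maximizes on $\mathcal K$, so it is a profile. If it vanished on $P_j$, adding a small cone supported in $P_j$ would increase $F$. ∎

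## 3. The large solution: uniqueness and non-uniqueness

A *subharmonic* solution is a positive solution on a finite cover of the torus. The following theorem contains Theorem 1.1.

**Theorem 3.1.** *Assume $(g_c)$ and let $0<\rho<\min_{\overline P}U_*$. There is $\lambda^*$ such that the following hold for $\lambda>\lambda^*$.*

1. *Exactly one positive solution $u_\lambda$ satisfies $\max_{\overline{P_i}}u_\lambda\ge\rho$ for all $i$. Moreover, $u_\lambda\to U_*$ uniformly as $\lambda\to+\infty$.*
2. *$u_\lambda$ is the only minimizer of $J_\lambda$ on $\mathcal K^+$, and the second variation of $J_\lambda$ at $u_\lambda$ is positive definite.*
3. *Every positive solution, and on the torus every subharmonic solution $u$, satisfies $u\le u_\lambda$. If also $u\ge\rho$ on all the humps, then $u=u_\lambda$.*

**Theorem 3.2.** *Suppose that $k'(s_0)>0$ for some $s_0>0$. On every torus there is a smooth weight satisfying $(a_\#)$ and $(a_*)$ such that, for all large $\lambda$, equation $(\mathscr E_\lambda)$ has two solutions bounded below by a positive constant independent of $\lambda$.*

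### 3.1. Technical lemmas

Assume $(g_c)$ and let $U\not\equiv0$ be a profile with pattern $I$. Since $U$ may vanish, we first modify $g$ near zero. Fix $\delta>0$ with $U>\delta$ on $\overline{P_I}$, and put $K=k(\delta/2)$. For $0<\eta<\delta/2$, let $\theta$ be the piecewise affine function with $\theta(0)=\delta/2$, $\theta(\eta)=3\delta/4$ and $\theta(s)=s$ for $s\ge\delta$. Put $\kappa=k\circ\theta$. There is $c_0>0$ such that, for all small $\eta$,
$$0<\kappa\le\min\{K,k\},\quad \kappa'\le-c_0\ \text{ on }(0,R),\qquad\kappa'\le-72K^2\ \text{ on }(0,\eta).$$
Let $\gamma$ solve $\gamma'=\kappa\gamma$ with $\gamma=g$ on $[\delta,\infty)$. Then $\gamma$ is positive and increasing on $[0,\infty)$. The quotient $g/\gamma$ is nondecreasing and equals $1$ on $[\delta,\infty)$.

**Lemma 3.1.** *Let $u_0,u_1$ take values in $[0,R]$, with $\|\nabla u_i\|_\infty<1$. Put $\phi=u_1-u_0$ and $h=\int_{u_0}^{u_1}\gamma$, and suppose that $K|\phi|\le1/2$. Let $\chi$ be the indicator function of $\{\max(u_0,u_1)>\eta\}$. Then, almost everywhere,*
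$$E:=W_1\nabla u_1\cdot\nabla\frac h{\gamma(u_1)}-W_0\nabla u_0\cdot\nabla\frac h{\gamma(u_0)}\ \ge\ \frac14|\nabla\phi|^2+\chi\,(c_1W_1-c_2)\phi^2,\tag{3.1}$$
*where $c_1=c_0/4$ and $c_2=c_0+3K^2$.*

*Proof.* Write $\xi_i=\nabla u_i$, $\omega_i=1/W_i$, $\gamma_i=\gamma(u_i)$, $\kappa_i=\kappa(u_i)$ and $r=\gamma_1/\gamma_0$. Differentiating,
$$E=\sum_{i=0,1}d_iW_i|\xi_i|^2+r^{-1}W_1\xi_1\cdot\nabla\phi-rW_0\xi_0\cdot\nabla\phi,$$
where
$$d_1=\frac1{\gamma_1}\int_{u_0}^{u_1}(\kappa-\kappa_1)\gamma,\qquad d_0=\frac1{\gamma_0}\int_{u_0}^{u_1}(\kappa_0-\kappa)\gamma .$$
Since $|\log r|\le K|\phi|\le1/2$, we have $1/2\le r\le2$ and $|r-r^{-1}|\le3K|\phi|$. Likewise $d_i\ge c_1\phi^2$ everywhere, and $d_i\ge18K^2\phi^2$ where $\chi=0$.

The vectors $(\xi_i,\omega_i)$ have unit length, so
$$H:=\tfrac12\bigl(|\nabla\phi|^2+(\omega_1-\omega_0)^2\bigr)=1-\xi_0\cdot\xi_1-\omega_0\omega_1.$$
This gives $W_1\xi_1\cdot\nabla\phi=W_1H+\omega_0-\omega_1$ and $-W_0\xi_0\cdot\nabla\phi=W_0H+\omega_1-\omega_0$. With $S=r^{-1}W_1+rW_0$, we obtain the identity
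$$E=\sum_id_iW_i|\xi_i|^2+SH+(r-r^{-1})(\omega_1-\omega_0).\tag{3.2}$$

Where $\chi=1$, complete the square in $\omega_1-\omega_0$. Using $S\ge2$ and $W_1|\xi_1|^2\ge W_1-1$, we find
$$E\ge c_1(W_1-1)\phi^2+|\nabla\phi|^2-\tfrac94K^2\phi^2.$$

Where $\chi=0$, use $SH\ge\frac14(W_0+W_1)|\nabla\phi|^2$ and
$$|\omega_1-\omega_0|=\frac{\bigl||\xi_1|^2-|\xi_0|^2\bigr|}{\omega_0+\omega_1}\le\sum_iW_i|\xi_i|\,|\nabla\phi|.$$
The last term of (3.2) is then at most $\sum_i\bigl(\frac18W_i|\nabla\phi|^2+18K^2\phi^2W_i|\xi_i|^2\bigr)$ in absolute value. Hence $E\ge\frac14|\nabla\phi|^2$. ∎

**Lemma 3.2.** *Let $\lambda_n\to\infty$ and $0\le s_n\in L^\infty$. Let $u_{0,n}\ne u_{1,n}$ be nonnegative solutions to $-\mathcal Mu=\lambda_nag(u)+s_n$, both converging uniformly to $U$. Suppose that $\lambda_n(g+g')\le C$ on the intervals $[0,\sup_{P'}u_{i,n}]$. Then the pattern $I$ is not full. Moreover,*
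$$\psi_n=\frac{u_{1,n}-u_{0,n}}{\|u_{1,n}-u_{0,n}\|_{L^2}}$$
*is bounded in $H^1$, and its weak limits vanish a.e. in $\{U>0\}$.*

*Proof.* Drop the index $n$. Test the equation for $u_i$ with $h/\gamma(u_i)$ and subtract:
$$\int E=\lambda\int a\,h\Bigl(\frac g\gamma(u_1)-\frac g\gamma(u_0)\Bigr)+\int s\,h\Bigl(\frac1{\gamma_1}-\frac1{\gamma_0}\Bigr).$$
The last integral is nonpositive. For large $n$, the first integrand on the right vanishes on $P_I$ and is nonpositive where $a<0$. The contribution of $P'$ is at most $C\int_{P'}\phi^2$. By (3.1),
$$\int\frac14|\nabla\psi_n|^2+\chi_n(c_1W_{1,n}-c_2)\psi_n^2\le C\int_{P'}\psi_n^2.\tag{3.3}$$
So $\|\psi_n\|_{H^1}$ and $\int\chi_nW_{1,n}\psi_n^2$ are bounded. Along a subsequence $\psi_n\to\psi$ in $L^2$. By Lemma 2.1(3), $\psi=0$ a.e. in $\{U>\eta\}$. As $\eta$ can be arbitrarily small, $\psi=0$ a.e. in $\{U>0\}$.

If $I$ is full, the right-hand side of (3.3) is zero. For large $n$, $\chi_n$ is supported in $\{U>0\}$. Hence
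$$\frac14\int|\nabla\psi_n|^2\le\int_{\{U>0\}}(c_2-c_1W_{1,n})^+\psi_n^2\to0.$$
Then $\psi$ is a constant which has norm one and vanishes on $\{U>0\}$, a contradiction. ∎

**Lemma 3.3.** *Let $w\in\mathcal K^+$, with $\|\nabla w\|_\infty<1$, be a weak subsolution to $(\mathscr E_\lambda)$. Then every minimizer $z$ of $J_\lambda$ on $\{v\in\mathcal K^+:v\ge w\}$ is a solution. The same holds for a supersolution and the constraint $v\le w$.*

*Proof.* For $v\in\mathcal K$ put $v_t=z+t(v-z)$. Then
$$J_\lambda(v_t)=J_\lambda(\max(v_t,w))+J_\lambda(\min(v_t,w))-J_\lambda(w).$$
We have $0\le w-\min(v_t,w)\le Ct$. Convexity of $\Psi$ and the subsolution inequality give $J_\lambda(\min(v_t,w))\ge J_\lambda(w)-Ct^2$. Thus $J_\lambda(v_t)\ge J_\lambda(z)-Ct^2$, and letting $t\to0^+$ gives (2.1). The other case is symmetric, using $J_\lambda(v^+)\le J_\lambda(v)$. ∎

### 3.2. Proofs

*Proof of Theorem 3.1.* As $\lambda\to\infty$, minimizers of $J_\lambda$ converge to the maximizer $U_*$ of $F$. So they satisfy the inequalities in 1. Any sequence of solutions satisfying these inequalities can only accumulate at a profile with full pattern, hence at $U_*$. Lemma 3.2 now gives 1 and the first claim in 2.

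For the second variation at $u=u_\lambda$, note that $ag'(u)\le a\kappa(u)g(u)$. Testing the equation with $\kappa(u)\phi^2$, for $\phi$ Lipschitz, gives
$$\begin{aligned}Q(\phi)&:=\int W|\nabla\phi|^2+W^3(\nabla u\cdot\nabla\phi)^2-\lambda ag'(u)\phi^2\\&\ge\int W|\nabla\phi|^2+W^3(\nabla u\cdot\nabla\phi)^2-2\kappa W\phi\,\nabla u\cdot\nabla\phi-\kappa'W|\nabla u|^2\phi^2.\end{aligned}$$
Where $u>\eta$, bound the mixed term by $W^3(\nabla u\cdot\nabla\phi)^2+K^2\phi^2$. Elsewhere bound it by $\frac12W|\nabla\phi|^2+2K^2W|\nabla u|^2\phi^2$. The integrand is then at least the right-hand side of (3.1), with $u_0=u_1=u$ in $\chi$ and $W_1$. The resulting inequality extends to $\phi\in H^1$. If $Q(\psi_n)\le0$ for some $\lambda_n\to\infty$ and $\|\psi_n\|_{L^2}=1$, then (3.3) holds with zero right-hand side. We have seen that this is impossible.

For 3, let $w$ be the maximum of the finitely many $\Lambda$-translates of $u$; in the Neumann case take $w=u$. This is a subsolution on $\Omega$, and Lemma 3.3 gives a solution $z\ge w$. Consider any sequence of such $z$ with $\lambda_n\to\infty$. If a limit profile vanished on $P_j$, replacing $z$ by its maximum with a fixed small cone supported in $P_j$ would lower $J_{\lambda_n}$. So $z\to U_*$, and $z=u_\lambda$ beyond a threshold independent of $u$. Thus $u\le u_\lambda$.

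If $u\geq\rho$ on the humps, take for $w$ the minimum of the translates and use cones of height at most $\rho$. The same argument gives $u_\lambda\le u$. ∎

*Proof of Theorem 3.2.* Put $\tau=k(s_0)$ and $\Phi=g-\tau G$, so that $\Phi'=g\,(k-\tau)$. The function $k$ is unbounded near $0$, crosses $\tau$ upwards at $s_0$, and tends to $0$. So there are two disjoint compact intervals in $(0,\infty)$, on each of which the maximum of $\Phi$ exceeds both endpoint values.

Let $\alpha$ be a multiple of a nonconstant $\Lambda$-periodic cosine, normalized by $\max_{w\in\mathcal K}\int\alpha w=|\mathbb T|$. Put $a(x)=n\alpha(nx)-\tau$. A $(\Lambda/n)$-periodic $v\in\mathcal K$ with mean $s$ has the form $s+w(nx)/n$, with $w\in\mathcal K$ of mean zero. For $s$ in our intervals,
$$F(v)=g(s)\int\alpha w-\tau G(s)|\mathbb T|+O(1/n).$$
The maximum over $w$ is $|\mathbb T|\Phi(s)+O(1/n)$.

Fix $n$ large, and minimize $J_\lambda$ among the $(\Lambda/n)$-periodic functions in $\mathcal K$ with mean in one of the two intervals. For large $\lambda$ the mean of a minimizer is interior. By (2.1) on $\mathbb R^N/(\Lambda/n)$, the minimizer is a solution. It differs from its mean by $O(1/n)$. ∎

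## 4. Asymptotic analysis for $\lambda\to+\infty$

From now on $\Omega=\mathbb T$, and $(g_c)$ and $(g_0)$ hold. Put
$$\varepsilon=\lambda^{-1/(p-1)},\qquad\beta=\frac2{p-1}.$$
Thus $\lambda\varepsilon^p=\varepsilon$. On bounded intervals, $g(s)$ is comparable to $s^p$.

For a profile $U$, let $D=\mathbb T\setminus\overline{\{U>0\}}$ and $d=\operatorname{dist}(\cdot,\partial D)$. If $U\equiv0$, then $D=\mathbb T$, $H^1_0(D)=H^1(\mathbb T)$, and conditions on $\partial D$ are void. By Lemma 2.1(2), $\overline{\{U>0\}}$ is a union of closed balls of a fixed small radius $\varrho$, whose interiors lie in $\{U>0\}$.

A *limit pair* $(U,V)$ consists of a profile $U$ with $\overline{P'}\subset D$ and a positive solution $V$ to (1.2). We allow $D=\emptyset$. The pair is *nondegenerate* if
$$-\Delta\psi=p\,aV^{p-1}\psi\quad\text{in }D\tag{4.1}$$
has no nonzero distributional solution in $H^1_0(D)$. Solutions $u_n$, with $\lambda_n\to\infty$, *converge to* $(U,V)$ if $u_n\to U$ uniformly and $u_n/\varepsilon_n\to V$ locally uniformly in $D$.

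**Theorem 4.1.** *If $(N-1)p<N+1$, every sequence of positive solutions with $\lambda_n\to\infty$ has a subsequence converging to a limit pair.*

We need two lemmas.

**Lemma 4.1.** *Let $\tilde a\in L^\infty$ and $0\le s_n\le C\varepsilon_n$. Let $u_n\geq0$ solve $-\mathcal Mu=\lambda_n\tilde ag(u)+s_n$ and converge uniformly to the profile $U$.*

1. *If $\overline B(x_0,r)\subset D$ and $\tilde a\le-c<0$ there, then $u_n\le C\varepsilon_n$ in $B(x_0,r/4)$.*
2. *There are $c,t_0>0$ such that, for $x_0\in\overline{\{U>0\}}$ and $0<t<t_0$, we have $u_n\ge c\,\varepsilon_nt^{-\beta}$ in $B(x_0,t)$ for large $n$.*

*Proof.* 1. With $s=|x-x_0|$, let $Y(s)=M\varepsilon(r^2/4-s^2)^{-\beta}$ up to the point $s_*<r/2$ where $Y'=1/2$. Continue $Y$ affinely beyond $s_*$. For $s<s_*$,
$$\mathcal MY\le2\Delta Y\le CM^{1-p}\lambda Y^p.$$
For $s>s_*$, $\mathcal MY$ is decreasing and bounded by its left limit at $s_*$, so the final bound persists. Also $s_n\le CM^{-p}\lambda Y^p$. So $Y$ is a supersolution for a fixed large $M$. For large $n$ we have $Y(r)\ge r/4\ge u_n$ on the sphere, and $s_*>r/4$. Comparison gives the claim.

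2. Take a ball $B(y,\varrho)\subset\{U>0\}$ whose closure contains $x_0$. Put $\tau=|x-y|-\varrho+2t$ and $Z=c(\tau^{-\beta}-\ell^{-\beta})$ on the annulus $t\le\tau\le\ell$. For $\ell$ small and $t<\ell/6$,
$$\Delta Z\ge\tfrac12c\beta(\beta+1)\tau^{-\beta-2}.$$
Since $\mathcal M(\varepsilon Z)=\varepsilon(\Delta Z+o(1))$, a small $c$ independent of $t$ gives $\mathcal M(\varepsilon Z)\ge\lambda\|\tilde a\|_\infty g(\varepsilon Z)$ for large $n$. On $\{\tau\le t\}$, the functions $u_n$ are bounded below by a positive constant. By comparison, $u_n\ge\varepsilon_nZ$ in the annulus. As $\tau\le3t$ in $B(x_0,t)$, the claim follows. ∎

**Lemma 4.2.**

1. *The set $\partial D$ is null. If $\psi\in H^1(\mathbb T)$ vanishes a.e. in $\{U>0\}$, then $\psi\in H^1_0(D)$. If also $-\Delta\psi+c\psi=f$ in $D$, with $0\le c\in L^\infty_{\rm loc}(D)$ and $f\in L^2$, then $\int_D|\nabla\psi|^2+c\psi^2=\int_Df\psi$.*
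2. *Let $\alpha,s\in L^\infty(D)$, with $\inf\alpha>0$ and $s\ge0$. The problem*
$$-\Delta V+\alpha V^p=s\ \text{ in }D,\qquad V\to+\infty\ \text{ at }\partial D$$
*has a unique nonnegative solution $V[s]$. Differences $V[s]-V[s']$ belong to $H^1_0(D)$. Weak\* convergence of $s$ implies locally uniform convergence of $V[s]$.*
3. *Let $O\Subset D$ be open and nonempty. The map $s\mapsto V[s]|_{\overline O}$ is of class $\mathcal C^1$ from $\{s\in L^\infty(O):\inf_Os>0\}$ to $\mathcal C(\overline O)$. Its derivative is the inverse of $-\Delta+p\alpha V[s]^{p-1}$ in $H^1_0(D)$.*

*Proof.* For $D=\mathbb T$ these facts are standard, so let $D\ne\mathbb T$.

1. A fixed fraction of every small ball centred on $\partial D$ lies in $\{U>0\}$. So $|\partial D|=0$, and Poincaré's inequality on such balls gives
$$t^{-2}\int_{\{d<t\}}\psi^2\le C\int_{\{d<4t\}}|\nabla\psi|^2\to0\qquad\text{as }t\to0.$$
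Take cutoffs $\chi_t$ compactly supported in $D$, equal to $1$ where $d\geq t$, with $|\nabla\chi_t|\le C/t$. Then $\chi_t\psi\to\psi$ in $H^1$. Testing with $\chi_t^2\psi$ gives the identity.

2. The Keller–Osserman barrier $M(r^2-|x-x_0|^2)^{-\beta}$ and the subsolution $Z$ above show that every solution satisfies $c\,d^{-\beta}\le V\le Cd^{-\beta}$ near $\partial D$. The constants are uniform for bounded $s$.

The solutions $V_j[s]$ with boundary value $j$ are continuous up to $\partial D$, by the exterior ball condition. They increase to a solution $\underline V$, which lies below every nonnegative supersolution blowing up at $\partial D$. For uniqueness we use the convexity argument of Marcus and Véron [19]. Any solution satisfies $\underline V\le V\le C\underline V$. For small $\vartheta>0$, the function $\underline V-\vartheta(V-\underline V)$ is at least $\underline V/2$, and it is a supersolution by convexity of $t\mapsto t^p$. Hence it is at least $\underline V$, and $V=\underline V$.

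By monotonicity, $V_j[s]-V_j[s']$ is bounded in $H^1_0(D)$. The continuity statement follows from the uniform bounds and uniqueness.

3. If $c_n\ge0$ converges to $c$ in $L^\infty_{\rm loc}(D)$, then $(-\Delta+c_n)^{-1}\to(-\Delta+c)^{-1}$ in the norm of operators from $L^\infty(O)$ to $\mathcal C(\overline O)$. This follows by compactness from 1 and interior estimates. Apply this to the linear equation satisfied by $V[s']-V[s]$ and to the potentials $p\alpha V[s']^{p-1}$. ∎

*Proof of Theorem 4.1.* We may assume that $u_n\to U$, a profile with pattern $I$. Fix $\nu>0$ with $\sigma:=(N-1)(1+\nu)<\beta$, and let $j\notin I$. Each $x_*\in\overline{P_j}$ lies on the boundary of a ball $B=B(z,r_1)\subset P_j$, with $r_1=r_0/2$ small. On $B'=B(z,r_1/2)$ we have $a\ge a_0>0$, uniformly in $x_*$.

*Step 1: $\min_{\overline{B'}}u_n\le C\varepsilon_n$.* Suppose that $u_n\ge M\varepsilon_n$ on $B'$. Then $-\mathcal Mu_n\ge cM^{p-1}u_n$ there. Let $\zeta=(r_1^2/4-|x-z|^2)^2$, and let $t$ be the largest number with $t\zeta\le u_n$ in $B'$. As $u_n\to0$ on $P_j$, the number $t$ is small. Hence
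$$\mathcal M(t\zeta)\ge t\bigl(8|x-z|^2-8N\sqrt\zeta\bigr)\ge-Ct\zeta.$$
If $cM^{p-1}>C$, the interior contact between $u_n$ and $t\zeta$ contradicts the strong maximum principle.

*Step 2.* We claim that, for $0<\ell\le r\le r_1/4$ and large $n$,
$$u_n\ge\ell\ \text{ in }B(x_*,r)\cap P_j\quad\Longrightarrow\quad\ell\,r^\sigma\le C\varepsilon_n.\tag{4.2}$$
The Poisson kernel $\Pi=(r_1^2-|x-z|^2)|x-x_*|^{-N}$ is harmonic in $B$. It satisfies $|D^l\Pi|\le C|x-x_*|^{1-N-l}$ for $l=0,1,2$. For $N=1$ it is affine, and for $N\ge2$ a direct computation gives $|\nabla\Pi|\ge2r_1|x-x_*|^{-N}$. In both cases $\Pi|D^2\Pi|\le C|\nabla\Pi|^2$. So $Z=\Pi^{1+\nu}$ satisfies $|D^2Z|\le C\Delta Z$. Consequently $\mathcal M(tZ)\ge0$ wherever $t|\nabla Z|$ is below a small constant.

In $B\setminus B(x_*,r)$ we have $Z\le Cr^{-\sigma}$ and $|\nabla Z|\le Cr^{-\sigma-1}$. For a small fixed $\vartheta$, comparison gives $u_n\ge\vartheta\ell r^\sigma Z$ there. Since $Z\ge c$ on $B'$, Step 1 yields (4.2).

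*Step 3: $\overline{P_j}\subset D$.* Otherwise, Lemma 4.1(2) and (4.2) give $t^{\sigma-\beta}\le C$ for all small $t$, which is false.

*Step 4: $u_n\le C\varepsilon_n$ near $\overline{P_j}$.* Take a neighbourhood $O\Subset D$ of $\overline{P_j}$ whose closure meets no other closed hump. Put $M_n=\max_{\overline O}u_n$, so that $M_n\to0$, and suppose that $M_n/\varepsilon_n\to\infty$. By Lemma 4.1(1) on $\partial O$ and the maximum principle, $M_n$ is attained at some $x_n\in\overline{P_j}$.

Since $u_n\in\mathcal K$, we can use (4.2) with $\ell=r=M_n/2$. This gives $M_n^{1+\sigma}\le C\varepsilon_n$. Let $r_n=(M_n/\varepsilon_n)^{-1/\beta}$. Then $r_n\to0$, $\lambda_nM_n^{p-1}=r_n^{-2}$ and
$$M_n/r_n\le CM_n^{1-\sigma/\beta}\to0.$$
Lemma A.1 gives $|\nabla u_n|\le CM_n/r_n$ in $B(x_n,r_n/2)$. So $u_n\ge M_n/2$ in $B(x_n,cr_n)$. Now (4.2) gives $(M_n/\varepsilon_n)^{1-\sigma/\beta}\le C$, a contradiction.

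*Step 5.* By Step 4 and Lemma 4.1(1), $u_n/\varepsilon_n$ is locally bounded in $D$. By Lemma A.1 so is its gradient. A subsequence converges locally uniformly to a nonnegative solution of $-\Delta V=aV^p$.

If $U\not\equiv0$, Lemma 4.1(2) shows that $V$ blows up at $\partial D$, so $V>0$. If $U\equiv0$, we must exclude $M_n:=\max u_n=o(\varepsilon_n)$. In that case $u_n/M_n$ is equi-Lipschitz by Lemma A.1, and $\int|\nabla(u_n/M_n)|^2\le C\lambda_nM_n^{p-1}\to0$. So $u_n/M_n\to1$ uniformly. Then $0=M_n^{-p}\int ag(u_n)\to\int a$, contradicting $(a_\#)$. ∎

## 5. Exact multiplicity

We can now state the counting results.

**Theorem 5.1.** *For any $p>1$, each nondegenerate limit pair is the limit of a family of positive solutions defined for all large $\lambda$. Any sequence of solutions converging to the pair eventually belongs to this family.*

*If $(N-1)p<N+1$ and all limit pairs are nondegenerate, their number is finite and equals the number of positive solutions for all large $\lambda$.*

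**Theorem 5.2.** *Let $a_\theta=e^\theta a^+-a^-$. For $\theta$ in a residual subset of $\{\theta\in\mathcal C(\overline P):\int a_\theta<0\}$, all limit pairs for $a_\theta$ are nondegenerate.*

**Theorem 5.3.** *Let $(N-1)p<N+1$. Consider the weight $a_\mu=a^+-\mu a^-$, with $\mu>\mu_\#:=\int a^+/\int a^-$.*

1. *If $\mu$ is close to $\mu_\#$, there are exactly two positive solutions for all large $\lambda$.*
2. *Suppose that each $\partial P_i$ is of class $\mathcal C^2$, and that*
$$-\Delta v=a^+v^p\ \text{ in }P_i,\qquad v=0\ \text{ on }\partial P_i\tag{5.1}$$
*has exactly $n_i$ positive solutions, all nondegenerate. If $\mu$ is large, there are exactly $\prod_i(n_i+2)-1$ positive solutions for all large $\lambda$.*

The threshold for $\lambda$ depends on $\mu$. For a ball with $a^+$ constant, (5.1) has a unique positive solution, and it is nondegenerate (see [13]). So these results contain Theorem 1.2.

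*Proof of Theorem 5.1.* Let $(U,V)$ be nondegenerate, with pattern $I$.

*Local uniqueness.* Suppose that two sequences of distinct solutions, with the same $\lambda_n$, converge to $(U,V)$. Their normalized differences $\psi_n$ solve $-\operatorname{div}(A_n\nabla\psi_n)=aq_n\psi_n$. Here $A_n\to\mathrm{Id}$ by Lemma A.1 and $q_n\to pV^{p-1}$ by $(g_0)$, locally uniformly in $D$.

The $\psi_n$ are bounded in $H^1$. This is immediate if $U\equiv0$, and follows from Lemma 3.2 otherwise. By Lemmas 3.2 and 4.2(1), a weak limit belongs to $H^1_0(D)$. It has $L^2$ norm one and solves (4.1), a contradiction.

*Existence.* If $I$ is full, then $\sup_Da<0$. Theorem 3.1 and Lemmas 4.1, 4.2 and A.1 show that $u_\lambda$ converges to $(U,V)$.

Otherwise, take an open set $O$ with $\overline{P'}\subset O\Subset D$, and put
$$b=(\|a^+\|_\infty+1)\mathbf 1_O,\qquad\alpha=b-a.$$
Then $\inf_D\alpha>0$. If $I\ne\emptyset$, the weight $a-b$ satisfies $(a_\#)$ and $(a_*)$ with humps $P_i$, $i\in I$, and $U$ is its profile with full pattern. In all cases $U$ is the only maximizer of $\int(a-b)G(v)$ on $\mathcal K^+$.

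Let $\mathcal B\subset\mathcal C(\overline O)$ be a small closed ball of positive functions centred at $V|_{\overline O}$. For $f\in\mathcal B$, minimize over $\mathcal K^+$ the action of the equation
$$-\mathcal Mu=\lambda(a-b)g(u)+\lambda b\,g(\varepsilon f).$$
The source is nonnegative and $O(\varepsilon)$. By (2.1) and (2.2), minimizers exist, are solutions, and tend to $U$ as $\lambda\to\infty$, uniformly in $f$. For large $\lambda$ the minimizer $u$ is unique for every $f\in\mathcal B$. This follows from Lemma 3.2 if $I\neq\emptyset$, and from strict convexity if $I=\emptyset$. Therefore
$$T_\lambda(f)=\varepsilon^{-1}u|_{\overline O}$$
is a continuous compact map. Its fixed points give positive solutions to $(\mathscr E_\lambda)$.

Put $T_\infty(f)=V[bf^p]|_{\overline O}$. Let $\lambda_n\to\infty$ and $f_n\in\mathcal B$, with $bf_n^p\rightharpoonup^*s$. By Lemmas 4.1, A.1 and 4.2(2), the corresponding functions $u_n/\varepsilon_n$ converge locally uniformly in $D$ to $V[s]$. So do the functions $V[bf_n^p]$. Hence $T_\lambda\to T_\infty$ uniformly on $\mathcal B$.

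The compact map $T_\infty$ is of class $\mathcal C^1$ and fixes $V|_{\overline O}$. A nonzero element of $\ker(\mathrm{Id}-T_\infty'(V))$ would give a nonzero solution to (4.1). So this fixed point is isolated and has Leray–Schauder index $\pm1$. For large $\lambda$, $T_\lambda$ therefore has a fixed point in any prescribed neighbourhood of it. The corresponding solutions converge to $(U,V)$.

*Counting.* There are at most $2^m$ profiles. For a fixed $U$, each $V$ is determined by $V|_{\overline O}$, and these restrictions are isolated. They also form a compact set: approximate a sequence of them by solutions with $\lambda_n\to\infty$, and apply Theorem 4.1. So there are finitely many pairs. By Theorem 4.1 and local uniqueness, their families contain all positive solutions for large $\lambda$. ∎

*Proof of Theorem 5.2.* For the full pattern, nondegeneracy follows from Lemma 4.2(1). Fix another pattern $I$, and let $\mathcal N$ be the set of $\theta$ admitting a degenerate pair with pattern $I$. Write $\theta=(\theta',\theta'')$ for the restrictions to $\overline{P_I}$ and $\overline{P'}$. By (2.3) and Lemma 2.2, $U$ and $D$ depend only on $\theta'$.

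Fix $\theta'$, and take $O,b,\alpha$ as above. The limit pairs correspond to the positive zeros $f$ of the $\mathcal C^1$ map
$$\mathcal G(f,\theta'')=f-V\bigl[(b+a^+(e^{\theta''}-1))f^p\bigr]\big|_{\overline O}.$$
The derivative $\partial_f\mathcal G$ is Fredholm of index zero. It is invertible exactly at nondegenerate pairs.

By the Fredholm alternative for the symmetric operator in (4.1), the full derivative of $\mathcal G$ at a zero is onto unless some nonzero solution $\psi$ of (4.1) satisfies $\int_{P'}a_\theta V^p\psi\,\zeta=0$ for all continuous $\zeta$. Such a $\psi$ vanishes on $P'$, hence everywhere by Lemma 4.2(1). So the derivative is onto. The Sard–Smale theorem shows that the section of $\mathcal N$ at $\theta'$ is meagre.

To pass from sections to $\mathcal N$, write $V=y^{-\beta}$, with $y$ continuous on $\mathbb T$ and zero outside $D$. Consider the quadruples $(\theta,U,y,\psi)$ describing a pair with pattern $I$ and a nonzero solution of (4.1). They form a Borel subset of $\mathcal C(\overline P)\times\mathcal C(\mathbb T)^2\times H^1(\mathbb T)$, since all the conditions can be tested on countably many balls and test functions. Thus $\mathcal N$ is analytic and has the Baire property. By the Kuratowski–Ulam theorem [17], it is meagre. ∎

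For Theorem 5.3 we need a bound independent of $\mu$.

**Lemma 5.1.** *Let $(N-1)p<N+1$, and let $O$ be a fixed neighbourhood of $\overline{P_j}$. If $V>0$ solves $-\Delta V=a_\mu V^p$ in $O$ and attains its maximum $M$ at $x_*\in\overline{P_j}$, then $M\le C$, with $C$ independent of $\mu$.*

*Proof.* Steps 1 and 2 of the proof of Theorem 4.1 apply to $\Delta$, with $\varepsilon=1$ and without the restriction $\ell\le r$. They involve only $a^+$.

Let $M$ be large and $r=\vartheta M^{-1/\beta}$. The function $M-V$ is nonnegative, vanishes at $x_*$, and satisfies $\Delta(M-V)\le CM^p$. So its mean on $B(x_*,r)$ is at most $C\vartheta^2M$. It is subharmonic in a ball $B(y,r/2)\subset B(x_*,r)\cap P_j$. For a small fixed $\vartheta$, the mean value inequality gives $V\ge M/2$ in $B(y,r/4)$. By (4.2), $M^{1-\sigma/\beta}\le C$. ∎

*Proof of Theorem 5.3.* By Theorem 5.1, it suffices to count the limit pairs and prove their nondegeneracy. By Lemmas 2.2 and 4.2, the full pattern always gives exactly one pair, and it is nondegenerate.

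*Part 1.* Let $(U,V)$ be a limit pair. Insert $v=U+\tau/\max\{g(U),t\}$ in (2.3), with $\tau>0$ small, and let $t\to0$. This gives $\int_{\{U>0\}}a_\mu\le0$. Next, test (1.2) with $(V^{-p}-t)^+$ and let $t\to0$. The function $y=V^{-1/\beta}$, extended by zero, belongs to $H^1(\mathbb T)$ and satisfies
$$p\beta^2\int|\nabla y|^2=-\int_Da_\mu\le-\int a_\mu=(\mu-\mu_\#)\int a^-.\tag{5.2}$$

Suppose that $I$ is neither empty nor full. Then $y$ vanishes on a hump, so $\int y^2\le C(\mu-\mu_\#)$. Fix a nonzero $\zeta\in\mathcal C_c^\infty(P')$. Testing with $\zeta^2/V$ gives $\int a^+y^{-2}\zeta^2\le\int|\nabla\zeta|^2$. By the Cauchy–Schwarz inequality, $\int y^2\ge c>0$. So such patterns do not occur for $\mu$ near $\mu_\#$.

Now let $I=\emptyset$ and $\mu\downarrow\mu_\#$. By Lemma 5.1 the solutions $V$ are uniformly bounded. A nonzero limit would be positive, hence constant by (5.2), which is impossible. So $V\to0$, and then $V/\max V\to1$ uniformly. Write $V=t(1+w)$ with $\int w=0$, and put $\tau=t^{p-1}$. The equation becomes
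$$-\Delta w=\tau a_\mu(1+w)^p,$$
with $\tau$ and $w$ small. The implicit function theorem solves its mean-zero part as $w=w(\tau,\mu)$, with $w(0,\mu)=0$. There remains the scalar equation $\mathcal R(\tau,\mu):=\int a_\mu(1+w)^p=0$. At $(0,\mu_\#)$,
$$\mathcal R=0,\qquad\partial_\mu\mathcal R=-\int a^-<0,\qquad\partial_\tau\mathcal R=p\int|\nabla\partial_\tau w|^2>0.$$
For $\mu$ slightly above $\mu_\#$ there is exactly one small root $\tau$. It is positive and simple, so $V$ is unique and nondegenerate. There are thus exactly two pairs.

*Part 2.* Fix a pattern $I$ which is not full. Let $O$ be a small neighbourhood of $\overline{P'}$, and define $b$ as before.

*The profile.* Let $U$ maximize $\int(a_\mu-b)G(v)$ on $\mathcal K^+$. By (2.2) and the identity $\int(a_\mu-b)g(U)=0$, $U$ is bounded uniformly for large $\mu$, and $\int a^-g(U)\le C/\mu$. Hence $U\to0$ on $\partial P$ as $\mu\to\infty$. By Lemma 2.1(2), $U$ vanishes outside a shrinking neighbourhood of $P_I$. For large $\mu$ it is therefore the profile for $a_\mu$ with pattern $I$, and $O\Subset D$.

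*Convergence of $V$.* Let $\mu_n\to\infty$. Let $V_n=V[s_n]$ with $\alpha=b-a_{\mu_n}$, where the $s_n\geq0$ are supported in $O$ and $s_n\rightharpoonup^*s$. Let $w\in H^1_0(P')$ solve $-\Delta w+(b-a^+)w^p=s$, and extend it by zero.

The Keller–Osserman barrier gives $V_n\to0$ locally uniformly outside $\overline P$. Since $-\Delta V_n\le C$, comparison with the torsion function of the $\tau$-neighbourhood of $P'$ gives $V_n\le C\tau+o(1)$ within distance $\tau$ of $\partial P'$. Take $\chi\in\mathcal C_c^\infty(O)$, with $0\le\chi\le1$ and $\chi=1$ near $\overline{P'}$. Testing with $\chi^2V_n$ shows that $\chi V_n$ is bounded in $H^1$. With interior estimates, we get $V_n\to w$ uniformly on $\overline O$. Comparing the same energy identity with that of $w$ gives
$$\chi V_n\to w\ \text{ in }H^1,\qquad\mu_n\int a^-\chi^2V_n^{p+1}\to0.\tag{5.3}$$

By Lemma 5.1, this applies to solutions of (1.2), with $s_n=bV_n^p$. They subconverge to functions $v$ which, on each hump of $P'$, are either zero or a positive solution to (5.1).

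The case $I=\emptyset$, $v\equiv0$ cannot occur. In that case $\psi_n=V_n/\|V_n\|_{L^2}$ satisfies $\int|\nabla\psi_n|^2\le\int a^+V_n^{p-1}\psi_n^2\to0$. So $\psi_n$ tends to a positive constant in $H^1$, hence in $L^p$. This contradicts $\int a_{\mu_n}\psi_n^p=0$.

*Existence.* Every other choice of $v$ occurs. Indeed, we have just shown that $f\mapsto V[b(f^+)^p]|_{\overline O}$ converges, uniformly on bounded sets, to the map $f\mapsto w$ with $s=b(f^+)^p$. The nondegeneracy in (5.1) makes $v$ an isolated fixed point of this map, with index $\pm1$.

*Uniqueness and nondegeneracy.* Suppose that one of these fails near $v$ for a sequence $\mu_n\to\infty$. We obtain $\psi_n\in H^1_0(D)$ with
$$\|\psi_n\|_{L^2}=1,\qquad-\Delta\psi_n=a_{\mu_n}q_n\psi_n.$$
Here $q_n$ is $pV_n^{p-1}$ or a difference quotient of $t\mapsto t^p$. In both cases $q_n\ge V_n^{p-1}$, and $q_n\to pv^{p-1}$ uniformly on $\overline O$. By Lemma 4.2(1),
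$$\int|\nabla\psi_n|^2+\mu_n\int a^-q_n\psi_n^2=\int_{P'}a^+q_n\psi_n^2\le C.\tag{5.4}$$
Let $\psi$ be a weak limit in $H^1$. By (5.3), (5.4) and the Cauchy–Schwarz inequality, $\mu_n\int a^-V_n^p\chi|\psi_n|\to0$. Testing the equation for $V_n$ with $\chi|\psi_n|$, we get
$$\int_{P'}\nabla v\cdot\nabla|\psi|=\int_{P'}a^+v^p|\psi|,\qquad\text{that is,}\qquad\int_{\partial P'}|\partial_\nu v|\,|\psi|=0.$$
By Hopf's lemma, $\psi\in H^1_0(P_j)$ on each hump where $v>0$. There $\psi$ solves the linearization of (5.1), so it vanishes. The integral over $P'$ in (5.4) therefore tends to zero, and $\psi$ is a nonzero constant. But $\psi$ vanishes on $P_I$ and on the humps where $v>0$, and at least one such hump exists. This is a contradiction.

The number of limit pairs is thus
$$\sum_I\prod_{j\notin I}(n_j+1)-1=\prod_j(n_j+2)-1.\qquad∎$$

## Appendix A. A gradient estimate

We use the doubling of variables of Ishii and Lions [16].

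**Lemma A.1.** *There are $A_0,C_0>0$, depending only on $N$, with the following property. If $u$ solves $-\mathcal Mu=h$ in $B(x_0,r)$ and $A:=\|u\|_\infty/r+r\|h\|_\infty\le A_0$, then $|\nabla u|\le C_0A$ in $B(x_0,r/2)$.*

*Proof.* By scaling, let $r=1$; we may assume $A>0$. Put $S(\xi)=\bigl(\mathrm{Id}+\xi\otimes\xi/(1-|\xi|^2)\bigr)^{1/2}$. The equation gives $|\operatorname{tr}(S(\nabla u)^2D^2u)|\le A$.

Fix $z\in B(x_0,1/2)$. With $L=C_0A$ and $\omega(t)=t-t^2/4$, consider on $\overline B(z,1/2)^2$ the function
$$\Phi(x,y)=u(x)-u(y)-L\omega(|x-y|)-16A(|x-z|^2+|y-z|^2).$$
It suffices to show that $\Phi\le0$. Suppose that $\Phi$ has a positive maximum at $(x,y)$. This point is interior and $t=|x-y|>0$. Since $u$ is 1-Lipschitz, $16A(|x-z|^2+|y-z|^2)\le t$. With $e=(x-y)/t$ and $\xi=L\omega'(t)e$, the first order conditions give
$$|\nabla u(x)-\xi|^2+|\nabla u(y)-\xi|^2\le64At.$$
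All three vectors have length at most $1/2$ if $A_0$ is small.

Let $\mathsf R=\mathrm{Id}-2e\otimes e$, and let $\Sigma$ be the $2N\times N$ matrix with blocks $S(\nabla u(x))$ and $S(\nabla u(y))\mathsf R$. The difference of these blocks is
$$X=2b\,e\otimes e+O(\sqrt{At}),\qquad\text{with }b\ge1.$$
Apply Bony's maximum principle [5] to $\operatorname{tr}(\Sigma^TD^2\Phi\,\Sigma)$. It gives
$$-2A\le L\Bigl(\omega''(t)|X^Te|^2+\frac{\omega'(t)}t\,|(\mathrm{Id}-e\otimes e)X|^2\Bigr)+CA\le L\bigl(-\tfrac12+CA\bigr)+CA,$$
with $C=C(N)$. This is false if $C_0$ is large and $A_0$ is then small. ∎
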